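\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{The Size of the Support of the Capacity-Achieving Distribution\\ of the Noncoherent Rayleigh Fading Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the memoryless noncoherent Rayleigh fading channel under an average-power constraint $\sfP$. Abou-Faycal, Trott and Shamai proved in 2001 that the optimal input amplitude takes a finite number $K(\sfP)$ of values. How this number depends on $\sfP$ has remained open. We prove that $\pi\sqrt{2K(\sfP)}=\log\sfP+2\log\log\sfP+O(1)$, so that $K(\sfP)\sim\log^2(\sfP)/(2\pi^2)$. We also prove that $K(\sfP)$ is nondecreasing, that it grows by one point at a time, and that every new point enters from infinite amplitude. The largest power at which $k$ amplitudes are optimal is $\rme^{\pi\sqrt{2k}}/k$, up to a bounded factor. The proofs start from the fact that the oscillation theorem holds with equality for this channel.
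\end{abstract}

\section{Introduction}\label{sec:intro}
The memoryless noncoherent Rayleigh fading channel maps a complex input $X$ to the output
\begin{equation}
V=HX+Z .
\end{equation}
Here $H$ and $Z$ are circularly symmetric complex Gaussian variables of unit variance, independent of each other and of $X$. Neither terminal knows $H$. The capacity at average power $\sfP$ is
\begin{equation}
C(\sfP)=\max_{X:\ \bbE|X|^2\le\sfP}I(X;V),\qquad \sfP>0 .
\end{equation}
Only the amplitude of the input matters. The optimal amplitude $|X^\star|$ has a unique distribution, and this distribution has finitely many mass points \cite{ATS}. Our aim is to determine their number $K=K(\sfP)$.

\subsection{Contributions and Paper Outline}
The rest of Section~\ref{sec:intro} reviews earlier work, fixes notation and states the classical tools that we use. Section~\ref{sec:main} gives the results: a description of the changes in $K(\sfP)$ at all powers; matching upper and lower bounds on $K(\sfP)$ at high power; and estimates for the locations and probabilities of the mass points. Section~\ref{sec:proofs} contains the proofs, with two lemmas deferred to the appendices. Section~\ref{sec:conclusion} lists some remaining questions.

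\subsection{Prior Work}
Richters \cite{Richters} conjectured that the optimal amplitude is discrete. Abou-Faycal, Trott and Shamai \cite{ATS} proved that it has finitely many mass points, one of them at zero. Their proof is by contradiction and does not bound $K$. Their computations indicated that $K=2$ at low power, that $K$ increases monotonically with the power, and that new points come in from very large amplitudes. As noted in \cite{Ryhove}, numerical optimization remained the only way to find $K$. Binary inputs at low power are studied further in \cite{HuangMeyn,Ryhove,Rezki}. At high power, Lapidoth and Moser \cite{LM} showed that $C(\sfP)=\log\log\sfP-1-\gamma+o(1)$, where $\gamma$ is Euler's constant. Since $K\ge\rme^{C}$, this gives a lower bound of order $\log\sfP$.

The method that we build on is that of Dytso, Barletta and Shamai \cite{DBS} for the amplitude-constrained Poisson channel, which extends the Gaussian analysis in \cite{DYPS}. There, mass points are viewed as zeros of the Karush--Kuhn--Tucker (KKT) function. The function is brought to the form of a transform with a totally positive kernel, and its zeros are counted with the oscillation theorem. The individual probabilities are bounded by data processing.

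The closest work on the Rayleigh channel is by Favano, Barletta, Dytso and Kramer \cite{FavanoICC,FavanoJ}. Under joint average- and peak-power constraints, they characterize regimes with binary optimal inputs, and they bound the number, locations and probabilities of the mass points. The stronger of the two upper bounds in \cite{FavanoICC} uses the oscillation theorem, but it requires the average-power constraint to be inactive. In our problem that constraint is always active and there is no peak constraint. To our knowledge, neither the order of growth of $K(\sfP)$ nor its monotonicity has been proved before.

The analogous questions for the Gaussian channel with peak amplitude $\mathsf A$ were answered recently. Barletta and Dytso \cite{BD} classified the local changes of the support by counting zeros with multiplicity, and Fan et al.\ \cite{FanG} proved monotonicity. A lower bound of order $\mathsf A^{4/3}$ is proved in \cite{Firdaus}, and the exact leading term in \cite{FanG,Li}. The peak-constrained Poisson channel is treated in \cite{FanP}. These results do not cover the fading channel, but several of our steps have counterparts in them. Unnormalized input measures and comparisons with a translated or reflected optimizer appear in \cite{FanG,Li}. Flatness of the output is used to bound gaps and masses in \cite{FanG,Firdaus}. Secant kernels and determinant comparisons appear in \cite{FanP}.

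\subsection{Notation}
Logarithms are natural, and $[a]_\pm=\max\{\pm a,0\}$. We write $a\lesssim b$ if $a\le cb$ for an absolute constant $c$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Relative entropy is denoted by $\mathsf D(\cdot\|\cdot)$. For a function $g$ on $(0,\infty)$, $\rmN(g)$ is the number of its zeros, counted with multiplicity, and $\scrS(g)$ is the number of its sign changes.

For a list $\tau=(\tau_1,\dots,\tau_n)$, with repetitions allowed, $\cE(\tau)$ is the kernel of the operator $\prod_i(\partial_y+\tau_i)$. Thus an entry $t$ that occurs once contributes $\rme^{-ty}$, and one that occurs twice also contributes $y\rme^{-ty}$. For $\bu,\bv\in(0,\infty)^n$ we set $|\bu|=\sum_iu_i$ and $\Delta(\bu)=\prod_{i<k}(u_k-u_i)$. We write $\bu\prec\bv$ if $0<u_1<v_1<u_2<\dots<u_n<v_n$. Unless stated otherwise, integrals over a vector run over positive, increasing coordinates.

\subsection{Overview of the Key Tools}
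\paragraph{Oscillation Theorem} We use the version for the Laplace kernel, which counts multiplicities; see \cite[Part V, Ch.~1]{PS} and \cite{Karlin}.

\begin{theorem}[Oscillation Theorem]\label{thm:osc}
Let $\xi$ be piecewise continuous on $(0,\infty)$ and not almost everywhere zero. If $g(s)=\int_0^\infty\rme^{-sy}\xi(y)\rmd y$ converges absolutely for all $s>0$, then $\rmN(g)\le\scrS(\xi)$. Likewise, a nonzero sum $\sum_jc_j\rme^{-t_js}$ with $t_1<\dots<t_m$ has no more real zeros than the sequence $c_1,\dots,c_m$ has sign changes.
\end{theorem}

\paragraph{Exponential Determinants} Theorem~\ref{thm:osc} reflects the positivity of the determinants
\begin{equation}\label{eq:HCIZ}
A_\tau(\bu)=\frac{\det[\rme^{-\tau_iu_j}]_{i,j=1}^n}{\prod_{i<k}(\tau_i-\tau_k)}
=\frac{\Delta(\bu)}{\prod_{k<n}k!}\int_{\mathrm U(n)}\exp\Big(-\sum_{i,j}\tau_iu_j|U_{ij}|^2\Big)\rmd U .
\end{equation}
The second equality is the Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, in which $\mathrm dU$ is the Haar probability measure on the unitary group. It extends $A_\tau$ smoothly to lists with repetitions. In all cases $A_\tau$ is the determinant of a basis of $\cE(\tau)$ evaluated at $u_1,\dots,u_n$, and $0<A_\tau(\bu)\le\Delta(\bu)\rme^{-|\bu|\min_i\tau_i}$ for increasing $\bu$. The next two identities are familiar from the study of generalized Wishart matrices \cite{BP,DW}.

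\begin{lemma}\label{lem:interlace}
Let $t>0$, and let $\tau$ and $\sigma$ be lists of $n$ positive numbers. For increasing $\bv$ and $\bu$, respectively,
\begin{align}
\int_{\{\bu:\,\bu\prec\bv\}}\rme^{-t(|\bv|-|\bu|)}A_\tau(\bu)\rmd\bu&=A_{(t,\tau)}(0,\bv),\label{eq:down}\\
\int_{\{\bv:\,\bu\prec\bv\}}\rme^{-t(|\bv|-|\bu|)}A_\sigma(\bv)\rmd\bv&=\frac{A_\sigma(\bu)}{\prod_i(\sigma_i+t)}.\label{eq:up}
\end{align}
\end{lemma}
\begin{proof}
By continuity, we may take the parameters to be distinct. Integrate the determinants column by column. In \eqref{eq:down}, the entry $\rme^{(t-\tau_i)u_j}$ becomes $(\rme^{(t-\tau_i)v_j}-\rme^{(t-\tau_i)v_{j-1}})/(t-\tau_i)$, where $v_0=0$. The same determinant arises on the right after factoring out $\rme^{-t|\bv|}$ and subtracting consecutive columns. In \eqref{eq:up}, the entry $\rme^{-(\sigma_i+t)v_j}$ becomes $(\rme^{-(\sigma_i+t)u_j}-\rme^{-(\sigma_i+t)u_{j+1}})/(\sigma_i+t)$, where $u_{n+1}=\infty$, and the columns telescope.
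\end{proof}

\paragraph{Blaschke Products} Products of factors $(s-r)/(s+r)$ have been a basic tool in rational approximation since Newman \cite{Newman}. We count their zeros by means of
\begin{equation}\label{eq:green}
\int_0^\infty\log\Big|\frac{s+r}{s-r}\Big|\frac{\mathrm ds}{s}=4\sum_{k\ge0}\frac1{(2k+1)^2}=\frac{\pi^2}{2},\qquad r>0 .
\end{equation}
We also use Boole's inequality \cite{Loomis}: for real $\rho_j,z_j$ and $v>0$,
\begin{equation}\label{eq:boole}
\mathrm{Leb}\Big\{s\in\mathbb R:\Big|\sum_j\frac{\rho_j}{s-z_j}\Big|>v\Big\}\le\frac4v\sum_j|\rho_j| .
\end{equation}
Finally, consider rational functions that vanish at infinity, with the norm $\|g\|^2=\frac1{2\pi}\int_{\mathbb R}|g(\mathrm i\omega)|^2\rmd\omega$. We need three facts about Hardy spaces \cite{GMR}. A function with all its poles in the open left half-plane is orthogonal to one with all its poles in the open right half-plane. A function of the first kind satisfies $|g(s)|\le\|g\|/\sqrt{2s}$ for $s>0$. For distinct $a_1,\dots,a_N>0$, the Takenaka--Malmquist functions
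\begin{equation}\label{eq:TM}
\frac{\sqrt{2a_l}}{z-a_l}\prod_{k<l}\frac{z+a_k}{z-a_k},\qquad 1\le l\le N,
\end{equation}
form an orthonormal basis for the span of the functions $1/(z-a_l)$.

\section{Main Results}\label{sec:main}
Let $x_1>x_2>\dots>x_K=0$ be the mass points of $|X^\star|$, and let $p_1,\dots,p_K$ be their probabilities. Let $\lambda=\lambda(\sfP)$ be the Lagrange multiplier of the power constraint, as in Lemma~\ref{lem:KKT} below.

\begin{theorem}\label{thm:main}
The optimal amplitude of the average-power-constrained Rayleigh fading channel has the following properties.
\begin{itemize}
\item \emph{The Transitions of the Support:} There are thresholds $0=\sfP_1<\sfP_2<\sfP_3<\cdots$, tending to infinity, such that for every $k\ge2$,
\begin{equation}\label{eq:stair}
K(\sfP)=k\quad\Longleftrightarrow\quad\sfP_{k-1}<\sfP\le\sfP_k .
\end{equation}
As $\sfP\downarrow\sfP_k$, the largest mass point tends to infinity, and the other $k$ converge to the mass points at $\sfP_k$.
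\item \emph{The Size of the Support:} As $\sfP\to\infty$,
\begin{equation}\label{eq:count}
\pi\sqrt{2K(\sfP)}=\log\sfP+2\log\log\sfP+O(1).
\end{equation}
Consequently,
\begin{equation}\label{eq:thresholds}
\sfP_k\asymp\frac{\rme^{\pi\sqrt{2k}}}{k},\qquad k\ge2 .
\end{equation}
\item \emph{The Location of the Two Largest Points:} For every $\sfP>0$,
\begin{equation}\label{eq:location}
1+x_2^2<\frac1\lambda\le1+x_1^2 .
\end{equation}
The second inequality is an equality at each threshold $\sfP_k$, $k\ge2$.
\item \emph{The Scale of the Support and of the Probabilities:} For all sufficiently large $\sfP$ and all $j$,
\begin{equation}\label{eq:scale}
x_2^2\asymp\frac1\lambda\asymp\sfP\log\sfP,\qquad p_j\lesssim\frac{1}{\big(1+\log(1+x_j^2)\big)\log\sfP}.
\end{equation}
\end{itemize}
\end{theorem}

We comment on the statement before proving it in Section~\ref{sec:proofs}.

\subsection{On the Order of Growth}
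Squaring \eqref{eq:count} gives
\[
K(\sfP)=\frac{\log^2\sfP+4\log\sfP\,\log\log\sfP}{2\pi^2}+O(\log\sfP).
\]
Since $\rme^{C}\sim\rme^{-1-\gamma}\log\sfP$, the number of points is of order $\rme^{2C}$. It is therefore of the order of the square of the bound $K\ge\rme^C$. For the peak-constrained Gaussian and Poisson channels, the order is $\rme^{4C/3}$ \cite{FanG,Li,FanP}. The fading channel thus obeys a different scaling law.

\subsection{On the Constant in \eqref{eq:count}}
The following informal picture may help in reading the proof. Put $s_j=1/(1+x_j^2)$ and $B(s)=\prod_j\frac{s-s_j}{s+s_j}$. The KKT conditions force $|B(s)|$ to be roughly $\sqrt s$ for $\lambda<s<1$. In the variable $u=\log(1/s)$, each mass point contributes $\pi^2/2$ to the integral of $\log(1/|B|)\approx u/2$, by \eqref{eq:green}. The points should therefore have density about $u/\pi^2$ on $0<u<\log(1/\lambda)$, and integrating gives the constant $1/(2\pi^2)$. A linear density on a logarithmic scale is known in rational approximation as tapered exponential clustering \cite{TNW}.

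\section{Proof of the Main Result}\label{sec:proofs}
Put $S=1/(1+|X|^2)\in(0,1]$ and $Y=|V|^2$. Then $I(X;V)=I(S;Y)$, and given $S=s$ the variable $Y$ has density $s\rme^{-sy}$. For a distribution $Q$ of $S$ with output density $f$, the relative entropy between $s\rme^{-sy}$ and $f$ is
\[
i(s;Q)=\log s-1-s\int_0^\infty\rme^{-sy}\log f(y)\rmd y .
\]
We rely on the following result of \cite{ATS}.

\begin{lemma}\label{lem:KKT}
For every $\sfP>0$ the optimal distribution $Q^\star$ of $S$ is unique. It has finitely many mass points $s_1<\dots<s_K=1$. There is a $\lambda\ge0$ such that
\begin{equation}\label{eq:KKT}
i(s;Q^\star)\le C(\sfP)+\lambda\Big(\frac1s-1-\sfP\Big),\qquad 0<s\le1,
\end{equation}
with equality at every $s_j$.
\end{lemma}

Here $s_j=1/(1+x_j^2)$. We record three consequences. First, $f(y)\le\rme^{-s_1y}$, so $i(s;Q^\star)\ge\log s-1+s_1/s$. Letting $s\downarrow0$ in \eqref{eq:KKT} gives
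\begin{equation}\label{eq:s1}
0<s_1\le\lambda .
\end{equation}
Averaging the equalities in \eqref{eq:KKT} now shows that $\bbE[1/S]=1+\sfP$. In particular, $K\ge2$.

Second, the equality at $s=1$ determines $\lambda$, and it gives
\begin{equation}\label{eq:lambdasmall}
\lambda\sfP\le C(\sfP)\le\log(1+\sfP).
\end{equation}
The last bound holds even if the receiver knows $H$.

Third, $\lambda$ is strictly decreasing in $\sfP$. To see this, mark with a tilde the quantities at another power $\tilde\sfP$. Integrating \eqref{eq:KKT} against $\tilde Q^\star$ gives $C(\tilde\sfP)+\mathsf D(\tilde f\|f)\le C(\sfP)+\lambda(\tilde\sfP-\sfP)$. The divergence is positive because $f$ and $\tilde f$ have different means. Adding the inequality with the roles exchanged gives $(\lambda-\tilde\lambda)(\tilde\sfP-\sfP)>0$.

\subsection{Proof of the Bounds in \eqref{eq:location}}
We first write the whole KKT function, including the power term, as one Laplace transform. Define
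\[
\Lambda=\rme^{C(\sfP)+1+\gamma-\lambda(1+\sfP)},\qquad w_j=\Lambda p_js_j,\qquad F(y)=\sum_jw_j\rme^{-s_jy}=\Lambda f(y),
\]
\begin{equation}\label{eq:RE}
R(y)=yF(y)\rme^{\lambda y},\qquad E(y)=\rme^{-\lambda y}\big(R(y)-1\big)=\sum_jw_j\,y\rme^{-s_jy}-\rme^{-\lambda y}.
\end{equation}
Since $\bbE[Y|S=s]=1/s$ and $\bbE[\log Y|S=s]=-\log s-\gamma$, we have
\begin{equation}\label{eq:Xi}
\Xi(s):=\frac1s\Big(C(\sfP)+\lambda\Big(\frac1s-1-\sfP\Big)-i(s;Q^\star)\Big)=\int_0^\infty\rme^{-sy}\log R(y)\rmd y .
\end{equation}
The function $\Xi$ is analytic for $\operatorname{Re}s>0$ and nonnegative on $(0,1]$. Hence it vanishes, with multiplicity, on the list
\[
\sigma=(s_1,s_1,\dots,s_{K-1},s_{K-1},1),\qquad\text{which has length } n=2K-1 .
\]
Put $\theta_j=\lambda+w_1+\dots+w_j$ and $M(t)=\sum_{s_j\le t}w_j$.

\begin{lemma}\label{lem:exact}
For every $\sfP>0$, the zeros of $\Xi$ on $(0,\infty)$, with multiplicity, are exactly the entries of $\sigma$. Moreover,
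\begin{gather}
s_1\le\lambda<\theta_1<s_2<\theta_2<\dots<s_K<\theta_K,\label{eq:sep}\\
w_j\le5s_j\rme^{-\lambda/s_j},\qquad M(t)\le6t,\qquad yF(y)\le6.\label{eq:crude}
\end{gather}
\end{lemma}
\begin{proof}
We have $E(y)=y^2\int_0^\infty\rme^{-ty}\xi(t)\rmd t$, where $\xi(t)=M(t)-[t-\lambda]_+$. By \eqref{eq:s1}, $\xi$ vanishes on $(0,s_1)$. On each of the $K$ intervals $[s_j,s_{j+1})$, with $s_{K+1}=\infty$, it equals the nonincreasing function $\theta_j-\max\{t,\lambda\}$. Therefore $\scrS(\xi)\le2K-1$. Since $\log R$ and $E$ have the same sign, two applications of Theorem~\ref{thm:osc} give
\[
2K-1\le\rmN(\Xi)\le\scrS(E)\le\rmN(E)\le\scrS(\xi)\le2K-1 .
\]
Equality holds throughout. This identifies the zeros of $\Xi$. It also forces $\xi$ to change sign inside each of the $K$ intervals, which gives \eqref{eq:sep}.

Next we use the data-processing bound $i(s_j;Q^\star)\le\log(1/p_j)$, as in \cite{DBS}. Together with equality in \eqref{eq:KKT}, it gives $w_j\le\rme^{1+\gamma}s_j\rme^{-\lambda/s_j}$, and $\rme^{1+\gamma}<5$. By \eqref{eq:sep}, $w_1+\dots+w_{j-1}<s_j$, so $M(s_j)\le6s_j$. Finally, $F(y)=y\int_0^\infty\rme^{-ty}M(t)\rmd t\le6/y$.
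\end{proof}

The inequalities $s_1\le\lambda<s_2$ are \eqref{eq:location}. They also give $\lambda<1$, and then \eqref{eq:lambdasmall} gives $\Lambda>1$. Equality at the thresholds is proved next.

\subsection{Proof of the Transition Law in \eqref{eq:stair}}
At $\sfP=0$ we set $Q^\star=\delta_1$, $\lambda=1$ and $\Xi(s)=-(\log s)/s$.

\begin{lemma}\label{lem:cont}
Let $\sfP\ge0$, and let $\tilde\sfP\to\sfP$ through positive values. Then $\tilde Q^\star\to Q^\star$ weakly, $\tilde\lambda\to\lambda$, and $\tilde\Xi\to\Xi$ locally uniformly on $\operatorname{Re}s>0$.
\end{lemma}
\begin{proof}
The distributions $\tilde Q^\star$ are tight on $(0,1]$, because the means of $1/S$ are bounded. The multipliers are below $1$, and by monotonicity they stay away from $0$. Hence every sequence has a subsequence along which $\tilde Q^\star\to Q$, $\tilde\lambda\to\lambda_\infty\in(0,1]$ and $C(\tilde\sfP)\to C_\infty$.

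The output densities converge pointwise and satisfy $\rme^{-y}/(1+\tilde\sfP)\le\tilde f(y)\le1$. Thus $i(\cdot;\tilde Q^\star)\to i(\cdot;Q)$ locally uniformly on $\operatorname{Re}s>0$. It follows that
\begin{equation}\label{eq:limitKKT}
i(s;Q)\le C_\infty+\lambda_\infty(1/s-1-\sfP),\qquad 0<s\le1,
\end{equation}
with equality on the support of $Q$.

Only the smallest mass point can lie below $\tilde\lambda$. By \eqref{eq:crude}, its contribution to the mean of $1/S$ is at most $5\rme^{-\tilde\lambda/\tilde s_1}/\tilde s_1$. Hence $1/S$ is uniformly integrable, and $\bbE_Q[1/S]=1+\sfP$. So $Q$ is feasible and has mutual information $C_\infty$. Any feasible $Q'$ has mutual information at most $\int i(s;Q)\rmd Q'(s)\le C_\infty$. Therefore $Q=Q^\star$ and $C_\infty=C(\sfP)$.

If $\sfP>0$, equality at $s=1$ gives $\lambda_\infty=\lambda$. If $\sfP=0$, then $i(s;Q)=\log s-1+1/s$, and letting $s\downarrow0$ in \eqref{eq:limitKKT} gives $\lambda_\infty=1$.
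\end{proof}

Take $\sfP=0$ first. The limit $\Xi$ has a simple zero at $1$. By Hurwitz's theorem, $1$ is the only zero of $\tilde\Xi$ in a fixed neighborhood of $1$ when $\tilde\sfP$ is small. Since $\tilde s_2>\tilde\lambda\to1$, we conclude that $K(\tilde\sfP)=2$ for all small $\tilde\sfP$.

\begin{lemma}\label{lem:local}
Fix $\sfP>0$, and let $K=K(\sfP)$. For $\tilde\sfP$ near $\sfP$, the support of $\tilde Q^\star$ consists of points $\tilde s_1,\dots,\tilde s_K$ and at most one further point $\tilde s_0$. As $\tilde\sfP\to\sfP$, we have $\tilde s_j\to s_j$ for $j\ge1$ and $\tilde s_0\to0$. The further point can occur only if $s_1=\lambda$ and $\tilde\sfP>\sfP$.
\end{lemma}
\begin{proof}
Let $\epsilon<\lambda/2$ be small, and let $\tilde\sfP$ be close to $\sfP$. Consider the discs of radius $\epsilon$ about the points $s_j$. By Lemmas~\ref{lem:exact} and~\ref{lem:cont} and Hurwitz's theorem, $\tilde\Xi$ has two zeros in each disc with $j<K$, one in the disc about $1$, and none elsewhere on $[\epsilon,1]$. Mass points in $(0,1)$ are double zeros, so each disc holds at most one mass point. By weak convergence it holds exactly one. Since $\tilde\lambda>\epsilon$, \eqref{eq:sep} allows at most one mass point in $(0,\epsilon)$. If that point is present, then $\tilde s_1>\tilde\lambda$. If this happens along a sequence $\tilde\sfP\to\sfP$, then $s_1\ge\lambda$, and so $s_1=\lambda$.

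Suppose now that it happens along a sequence $\tilde\sfP\uparrow\sfP$, and fix a term close to $\sfP$. Then $\tilde\lambda>\lambda$. We compare $\tilde R$ with a dilation of $R$. Let $a_0=\min_{1\le j\le K}\tilde s_j/s_j\le1$, attained at $j=\ell$. Then $a_0(s_\ell-\lambda)>\tilde s_\ell-\tilde\lambda$. Since $a_0$ is close to $1$, for $a$ slightly below $a_0$ we have
\begin{gather}
a(s_\ell-\lambda)>\tilde s_\ell-\tilde\lambda,\label{eq:flip}\\
\tilde s_0<as_1<\tilde s_1<as_2<\dots<as_K<\tilde s_K=1.\notag
\end{gather}
Consider
\[
\Psi(s)=\tilde\Xi(s)-\frac1a\,\Xi\Big(\frac sa\Big)=\int_0^\infty\rme^{-sy}\log\frac{\tilde R(y)}{R(ay)}\rmd y .
\]
By Lemma~\ref{lem:exact}, each of $\Xi$ and $\tilde\Xi$ is strictly positive on $(0,1]$ away from its own mass points. Hence $\Psi<0$ at $\tilde s_0,\dots,\tilde s_{K-1}$, and $\Psi>0$ at $as_1,\dots,as_K$. Because $s_1=\lambda$, the logarithm in the integral is $(\tilde\lambda-\tilde s_0)y+O(\log y)$ as $y\to\infty$. Thus $\Psi(s)>0$ for small $s$. Altogether, $\Psi$ has at least $2K$ zeros. By Theorem~\ref{thm:osc}, so does
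\[
\frac{\tilde R(y)-R(ay)}{y}=\sum_{j=0}^K\tilde w_j\rme^{-(\tilde s_j-\tilde\lambda)y}-\sum_{j=1}^Kaw_j\rme^{-a(s_j-\lambda)y}.
\]
By the second part of that theorem, the $2K+1$ exponents are distinct and the coefficients alternate in sign. There are $K+1$ positive coefficients and $K$ negative ones, so $a(s_j-\lambda)<\tilde s_j-\tilde\lambda$ for every $j\ge1$. This contradicts \eqref{eq:flip}.
\end{proof}

Thus every $\sfP>0$ has a neighborhood in which the number of points is $K(\sfP)$ on the left, and $K(\sfP)$ or $K(\sfP)+1$ on the right. Such a function is nondecreasing. Indeed, given $\sfP'<\sfP''$, consider the set of $\sfP\in[\sfP',\sfP'']$ with $K(\sfP)\ge K(\sfP')$. It contains its supremum by the property on the left, and the supremum is $\sfP''$ by the property on the right.

So $K$ is nondecreasing and left-continuous, has unit jumps, and starts at $2$. It is unbounded because $K\ge\rme^{C}$. This proves \eqref{eq:stair}. Lemma~\ref{lem:local} at $\sfP=\sfP_k$ shows that the new point comes from $s=0$, which is infinite amplitude, and that $s_1=\lambda$ at the threshold.

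\subsection{Proof of the Estimates in \eqref{eq:scale}}
From now on, $\lambda$ is smaller than a suitable absolute constant. By \eqref{eq:lambdasmall}, this holds for all large $\sfP$. Put
\[
L=\log\frac1\lambda,\qquad W(y)=\frac{\rme^{\lambda y}}{\int_0^1R(y)^v\rmd v}.
\]
The weight $W$ is smooth and positive, and $\log R=EW$. The vanishing of $\Xi$ on $\sigma$ therefore says that
\begin{equation}\label{eq:orth}
E\ \text{is orthogonal to}\ \cE(\sigma)\ \text{in}\ L^2(W(y)\rmd y).
\end{equation}

\begin{lemma}\label{lem:flat}
The following bounds hold:
\begin{gather}
\int_0^\infty E(y)^2\rmd y\lesssim1,\label{eq:energy}\\
|E(y)|\lesssim y^{-1/3},\qquad |E'(y)|\lesssim y^{-7/6}\qquad(y\ge1),\label{eq:decay}\\
\theta_{j-1}\asymp s_j\asymp\theta_j\qquad(j\ge2),\label{eq:gap}\\
w_j\lesssim\frac{s_j}{\log(\rme/s_j)}\qquad(j\ge1).\label{eq:mass}
\end{gather}
\end{lemma}
\begin{proof}
The number $1/W(y)$ lies between $yF(y)$ and $\rme^{-\lambda y}$, so $W\ge1/6$. Also $\Xi(\lambda)\ge0$, $\Xi'(s_j)=0$ for $j<K$, and $\log R(y)\le\log6+y$. Hence
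\[
\frac16\int_0^\infty E^2\rmd y\le\int_0^\infty E\log R\rmd y=-\sum_jw_j\Xi'(s_j)-\Xi(\lambda)\le w_K\int_0^\infty y\rme^{-y}\log R\rmd y\le5(\log6+2).
\]
This is \eqref{eq:energy}.

For $k\le2$ we have $y^{k+1}|F^{(k)}(y)|\lesssim yF(y/2)\le12$, and so $y^k|E^{(k)}(y)|\lesssim1$. Fix $y\ge1$, and let $g(v)=E(yv)$ on $[1,2]$. Then $g$, $g'$ and $g''$ are bounded by absolute constants. Therefore $\sup|g|^3\lesssim\int_1^2g^2\lesssim1/y$ and $\sup|g'|^2\lesssim\sup|g|$. This gives \eqref{eq:decay}.

For $j\ge2$, Lemma~\ref{lem:exact} gives $\theta_{j-1}<s_j<\theta_j\le6s_j$. Take $y=1/(4\theta_{j-1})$. Splitting the sum that defines $F$ at the index $j$ gives
\[
\tfrac34-|E(y)|\le yF(y)\le y\theta_{j-1}+\rme^{-s_jy/2}\,yF(y/2)\le\tfrac14+12\rme^{-s_jy/2}.
\]
If $|E(y)|\le1/4$, this yields $s_jy\lesssim1$. Otherwise $y\lesssim1$ by \eqref{eq:decay}, and again $s_jy\lesssim1$. This proves \eqref{eq:gap}.

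For \eqref{eq:mass} we use a polynomial majorant, as in the classical estimates for quadrature weights. Let $m$ be odd, let $T_m$ be the Chebyshev polynomial, and put
\[
q(v)=\frac{T_m(v-1/\rme)}{m\,(v-1/\rme)},\qquad vq(v)^2=\sum_{k\ge1}b_kv^k,\qquad\phi(t)=\sum_{k\ge1}b_k\rme^{-kt/s_j}\ge0 .
\]
Then $\phi(s_j)=1/\rme$. The absolute values of the coefficients of $T_m$ sum to at most $3^m$, so $\sum_k|b_k|\le36^m$. On $[0,1]$ we have $|q(v)|\le\min\{1,(m|v-1/\rme|)^{-1}\}$, so $\int_0^\infty\phi=s_j\int_0^1q^2\le4s_j/m$. By \eqref{eq:RE} and \eqref{eq:decay},
\[
\frac{w_j}{\rme}\le\sum_lw_l\phi(s_l)=\int_\lambda^\infty\phi(t)\rmd t+\sum_kb_k\frac{E(k/s_j)}{k/s_j}\lesssim\frac{s_j}m+36^ms_j^{4/3}.
\]
Choose the least odd $m\ge\frac1{24}\log(\rme/s_j)$. Then $36^m\lesssim s_j^{-1/6}$, and \eqref{eq:mass} follows.
\end{proof}

The intervals $[\theta_{j-1},\theta_j]$, $j\ge2$, have lengths $w_j$ and tile $[\theta_1,\theta_K]$. Here $\lambda<\theta_1\le6\lambda$ and $1<\theta_K\le6$. By \eqref{eq:gap}, we have $\sum_{j\ge2}w_js_j^{-k}\asymp\int_{\theta_1}^{\theta_K}s^{-k}\rmd s$ for $k=1,2$. By \eqref{eq:crude}, $w_1/s_1\le5$ and $w_1/s_1^2\le5/\lambda$. Consequently,
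\[
\Lambda=\sum_j\frac{w_j}{s_j}\asymp L,\qquad\Lambda(1+\sfP)=\sum_j\frac{w_j}{s_j^2}\asymp\frac1\lambda .
\]
Thus $\sfP\asymp\rme^L/L$, that is,
\begin{equation}\label{eq:LP}
L=\log\sfP+\log\log\sfP+O(1).
\end{equation}
Since $s_2\asymp\theta_1\asymp\lambda$ and $p_j=w_j/(\Lambda s_j)$, the estimates in \eqref{eq:scale} follow.

\subsection{Reduction of \eqref{eq:count} to Bounds on a Blaschke Product}
In view of \eqref{eq:LP}, formula \eqref{eq:count} will follow from
\begin{equation}\label{eq:goal}
\frac{\pi^2}2K=\frac{L^2}4+\frac{L\log L}2+O(L).
\end{equation}
The count in Lemma~\ref{lem:exact} is exact, so by itself it places no restriction on $K$. It does show that the $2K-1$ conditions in \eqref{eq:orth} nearly determine $E$. We use this to compute the coefficients $w_j$ from the locations $s_j$. The first step is to show that $\log W$ is close to a slowly increasing function.

\begin{lemma}\label{lem:W}
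We have
\[
\int_0^\infty\big[(\log W)'-\tfrac32\lambda\big]_+\rmd y\lesssim1,\qquad\int_1^\infty\big[(\log W)'\big]_-\rmd y\lesssim1,\qquad(\log W)'(y)\ge-\frac3{4y}\quad(y\le1).
\]
For fixed $\sfP$, moreover, $W(y)=O(\log(1/y))$ as $y\downarrow0$ and $W(y)=O(\rme^{s_1y})$ as $y\to\infty$.
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:W}.
\end{proof}

The next lemma is a quantitative counterpart of the oscillation theorem. For a constant weight it would hold with $\zeta=1$. Its point is that the weight $W$ changes little, however large $n$ is.

\begin{lemma}\label{lem:quant}
Let $t,\tau_1,\dots,\tau_n\ge s_1$. The functions in $\cE(t,\tau)$ that are orthogonal to $\cE(\sigma)$ in $L^2(W)$ are the multiples of a single function $G$ with $G(0)=-1$. It satisfies
\begin{equation}\label{eq:coef}
\prod_{i=1}^n(\partial_y+\tau_i)\,G(y)=\frac1\zeta\prod_{i=1}^n(\sigma_i+t)\;\rme^{-ty}
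\end{equation}
for a number $\zeta>0$. With $\Sigma=\sum_i(\sigma_i+\tau_i)$, we have
\begin{equation}\label{eq:zeta}
\zeta\gtrsim\Sigma^{-8},\qquad\text{and}\qquad\zeta\lesssim\prod_{i=1}^n\frac{\sigma_i+t}{\sigma_i+t-\frac32\lambda}\quad\text{if }t\ge2\lambda .
\end{equation}
\end{lemma}
\begin{proof}
\emph{A formula for $\zeta$.} As in Heine's formula for orthogonal polynomials, define
\[
G_0(y)=\int A_{(t,\tau)}(y,\bv)A_\sigma(\bv)\prod_iW(v_i)\rmd\bv,\qquad
\cZ=\int A_\tau(\bu)A_\sigma(\bu)\prod_iW(u_i)\rmd\bu>0 .
\]
The integrals converge by \eqref{eq:HCIZ} and Lemma~\ref{lem:W}, and $G_0\in\cE(t,\tau)$. If $g\in\cE(\sigma)$, the antisymmetrization of $g(y)A_\sigma(\bv)$ in its $n+1$ variables vanishes, because $\dim\cE(\sigma)=n$. Since $A_{(t,\tau)}$ is antisymmetric, $G_0$ is orthogonal to $g$.

By the Andr\'eief (continuous Cauchy--Binet) identity, $\cZ$ is the determinant of the pairing between bases of $\cE(\tau)$ and $\cE(\sigma)$. The $n$ orthogonality conditions are therefore independent, and their solutions in $\cE(t,\tau)$ form a line.

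The operator $\prod_i(\partial_y+\tau_i)$ maps $A_{(t,\tau)}(y,\bv)$ to $(-1)^n\rme^{-ty}A_\tau(\bv)$. As $n$ is odd, it maps $G_0$ to $-\cZ\rme^{-ty}$. Now let $\bu$ be random, with density $\cZ^{-1}A_\tau(\bu)A_\sigma(\bu)\prod_iW(u_i)$. Given $\bu$, let $\bv$ have density
\[
\prod_i(\sigma_i+t)\;\rme^{-t(|\bv|-|\bu|)}\frac{A_\sigma(\bv)}{A_\sigma(\bu)}\qquad\text{on }\{\bv:\bu\prec\bv\}.
\]
This is a probability density by \eqref{eq:up}. Inserting \eqref{eq:down} into the definition of $G_0(0)$ gives
\[
G_0(0)=\frac{\cZ\,\zeta}{\prod_i(\sigma_i+t)},\qquad\text{where}\quad\zeta=\bbE\prod_i\frac{W(v_i)}{W(u_i)}=\bbE\exp\Big(\sum_i\int_{u_i}^{v_i}(\log W)'\rmd y\Big).
\]
Hence $G=-G_0/G_0(0)$ satisfies \eqref{eq:coef}.

\emph{The upper bound.} The intervals $(u_i,v_i)$ are disjoint. Lemma~\ref{lem:W} therefore gives $\zeta\lesssim\bbE\,\rme^{\frac32\lambda(|\bv|-|\bu|)}$. By \eqref{eq:up}, with $t-\frac32\lambda$ in place of $t$, this expectation equals the product in \eqref{eq:zeta}.

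\emph{The lower bound.} The same intervals lie in $(u_1,\infty)$, so Lemma~\ref{lem:W} gives $\zeta\gtrsim\bbE\min\{u_1,1\}$. It remains to show that $u_1$ is not too small. By \eqref{eq:HCIZ}, the density of $\bu$ has the form $\Delta(\bu)^2J(\bu)\prod_iW(u_i)$, where $J$ is positive and symmetric. Since the matrix $[|U_{ij}|^2]$ is doubly stochastic,
\[
-\partial_i\log J\ge0,\qquad-\sum_i\partial_i\log J=\Sigma .
\]
Let $\chi(y)=y^{7/8}$ for $y\le1$, and $\chi(y)=\exp\int_1^y[(\log W)']_-$ for $y\ge1$. By Lemma~\ref{lem:W}, both $\chi$ and $\chi W$ are nondecreasing, $\sup\chi\lesssim1$, and $\chi\cdot(\log\chi W)'\ge\frac18y^{-1/8}$ on $(0,1)$.

Extend the density symmetrically to $(0,\infty)^n$, multiply it by $\chi(u_i)$, differentiate in $u_i$, and integrate. There are no boundary terms, because $\chi W\to0$ at zero and the density decays exponentially. Summing over $i$ gives
\[
\bbE\sum_i\chi(u_i)(\log\chi W)'(u_i)+2\,\bbE\sum_{i<k}\frac{\chi(u_k)-\chi(u_i)}{u_k-u_i}=-\bbE\sum_i\chi(u_i)\,\partial_i\log J\lesssim\Sigma .
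\]
Every term on the left is nonnegative. As $\Sigma\ge1$, we obtain $\bbE[\min\{u_1,1\}^{-1/8}]\lesssim\Sigma$. Jensen's inequality now gives $\bbE\min\{u_1,1\}\gtrsim\Sigma^{-8}$.
\end{proof}

We apply this lemma to $E$. Define
\[
\cJ=\{j:s_j\ge2\lambda\},\qquad B(z)=\prod_{k=1}^K\frac{z-s_k}{z+s_k},\qquad r_k=s_k-\tfrac34\lambda\in\big[\tfrac14s_k,s_k\big]\quad(k\ge2).
\]

\begin{lemma}\label{lem:blaschke}
For every $j\in\cJ$,
\begin{align}
\prod_{k\ge2,\ k\ne j}\frac{|r_j-r_k|}{r_j+r_k}&\gtrsim\frac{r_j}{\sqrt{w_j}},\label{eq:Blow}\\
|B'(s_j)|&\lesssim\frac1{\sqrt{w_j}}.\label{eq:Bup}
\end{align}
In addition, for every integer $m\ge0$,
\begin{equation}\label{eq:block}
\#\{k:\rme^{-m-1}<s_k\le\rme^{-m}\}\lesssim m+1 .
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $s_1<\lambda$. Let $G^{\rm a}$ and $G^{\rm b}$ be the functions of Lemma~\ref{lem:quant} for the lists
\[
(s_1,s_1,s_2,s_2,\dots,s_K,s_K)\qquad\text{and}\qquad(s_1,\lambda,s_2,s_2,\dots,s_K,s_K),
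\]
respectively. Each list has $n+1$ entries, and the function does not depend on which entry plays the role of $t$. Taking $t=s_1$ in \eqref{eq:coef} shows that the coefficient of $y\rme^{-s_1y}$ in $G^{\rm a}$ is positive. Taking $t=\lambda$ shows that the coefficient of $\rme^{-\lambda y}$ in $G^{\rm b}$ has the sign of $(s_1-\lambda)\prod_{k\ge2}(s_k-\lambda)^2$, which is negative.

Choose $\mu>0$ so that $E-\mu G^{\rm a}$ has no term in $y\rme^{-s_1y}$. By \eqref{eq:orth}, this difference is a multiple of $G^{\rm b}$. The multiple is positive, because the coefficient of $\rme^{-\lambda y}$ in $E$ is $-1$. Since $E(0)=-1$, we get
\[
E=\mu G^{\rm a}+(1-\mu)G^{\rm b},\qquad 0<\mu\le1 .
\]
If $s_1=\lambda$, then $E=G^{\rm a}$. In that case we take $\mu=1$ and omit the second term.

Now take $t=s_j$, with $j\in\cJ$, in \eqref{eq:coef} for both lists, and call the resulting numbers $\zeta_j^{\rm a}$ and $\zeta_j^{\rm b}$. Comparing the coefficients of $y\rme^{-s_jy}$ gives
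\begin{equation}\label{eq:wj}
(1+s_j)\,w_jB'(s_j)^2=\frac{w_j\prod_{k\ne j}(s_k-s_j)^2}{\prod_i(\sigma_i+s_j)}=\frac\mu{\zeta^{\rm a}_j}+\frac{s_j-s_1}{s_j-\lambda}\cdot\frac{1-\mu}{\zeta^{\rm b}_j}.
\end{equation}
The ratio $(s_j-s_1)/(s_j-\lambda)$ lies in $[1,2]$. The upper bound in \eqref{eq:zeta} therefore yields
\[
w_j\prod_{k\ne j}(s_k-s_j)^2\gtrsim\prod_{k=1}^K\big(s_k+s_j-\tfrac32\lambda\big)^2 .
\]
Since $s_j-s_1\le4(s_1+s_j-\frac32\lambda)$, we may drop the factors with $k=1$. This proves \eqref{eq:Blow}.

By \eqref{eq:crude}, the right side of \eqref{eq:Blow} is $\gtrsim\sqrt{s_j}$. Every factor on the left is below $1$, and it is at most $\frac{4b-1}{4b+1}$ if $s_k/s_j\in[1/b,b]$. So, for a fixed $b\ge1$, only $O(\log(\rme/s_j))$ mass points lie within a factor $b$ of $s_j$. By \eqref{eq:gap}, the points in $(\lambda,2\lambda)$ lie within a bounded factor of the smallest $s_j$ with $j\in\cJ$. The only remaining point is $s_1$. This proves \eqref{eq:block}.

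Finally, \eqref{eq:block} gives $\sum_ks_k\lesssim1$. Hence $\Sigma\lesssim1$ for both lists, and \eqref{eq:zeta} gives $\zeta_j^{\rm a},\zeta_j^{\rm b}\gtrsim1$. Now \eqref{eq:Bup} follows from \eqref{eq:wj}.
\end{proof}

Summing \eqref{eq:block} over $m\le L$ gives
\begin{equation}\label{eq:sums}
K\lesssim L^2,\qquad K-|\cJ|\lesssim L,\qquad\sum_{j\in\cJ}\Big(r_j+\frac\lambda{r_j}\Big)\lesssim L .
\end{equation}
To obtain the sharp terms, we compare the reciprocals of the Blaschke products with the function
\begin{equation}\label{eq:h}
h(s)=\sqrt{\frac{\log(\rme/s)}{s}},\qquad\text{for which}\qquad\int_\lambda^1\log h(s)\frac{\mathrm ds}s=\frac{L^2}4+\frac{L\log L}2+O(L).
\end{equation}
Both halves of \eqref{eq:goal} use the following estimate.

\begin{lemma}\label{lem:cauchy}
For $j\in\cJ$, let $z_j\in[s_j/4,s_j]$, and let $\rho_j$ be real with $|\rho_j|\lesssim\sqrt{w_j}$. Then
\[
\int_\lambda^1\log\bigg(1+\frac1{h(s)}\Big|\sum_{j\in\cJ}\frac{\rho_j}{s-z_j}\Big|\bigg)\frac{\mathrm ds}s\lesssim L .
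\]
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:cauchy}.
\end{proof}

\subsection{Proof of the Upper Bound in \eqref{eq:count}}
Let $B_0(s)=\prod_{j\in\cJ}\frac{s-r_j}{s+r_j}$. Its reciprocal has the partial fraction expansion
\[
\frac1{B_0(s)}=1+\sum_{j\in\cJ}\frac{\rho_j}{s-r_j},\qquad|\rho_j|=2r_j\prod_{k\in\cJ\setminus\{j\}}\frac{r_j+r_k}{|r_j-r_k|}\lesssim\sqrt{w_j},
\]
where the bound comes from \eqref{eq:Blow}. Therefore,
\begin{align}
\frac{\pi^2}2|\cJ|&=\int_0^\infty\log\frac1{|B_0(s)|}\frac{\mathrm ds}s\label{eq:u1}\\
&=\int_\lambda^1\log\frac1{|B_0(s)|}\frac{\mathrm ds}s+O(L)\label{eq:u2}\\
&\le\int_\lambda^1\log h(s)\frac{\mathrm ds}s+O(L).\label{eq:u3}
\end{align}
Here \eqref{eq:u1} is \eqref{eq:green}. For \eqref{eq:u2}, the series expansion behind \eqref{eq:green} shows that the $j$th factor contributes at most $\frac{\pi^2}4(r_j+\lambda/r_j)$ outside $[\lambda,1]$; these contributions are summed in \eqref{eq:sums}. Inequality \eqref{eq:u3} follows from $h\ge1$ and Lemma~\ref{lem:cauchy}. Since $K-|\cJ|\lesssim L$, \eqref{eq:h} gives the upper bound in \eqref{eq:goal}.

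\subsection{Proof of the Lower Bound in \eqref{eq:count}}
The bound \eqref{eq:Bup} is not enough by itself, because $B'(s_j)$ could be small merely because two mass points are close together. We use \eqref{eq:energy} to show that $B$ is also small between the mass points. Let
\[
\Phi(z)=\sum_{j=1}^K\frac{w_j}{(z-s_j)^2}+\frac1{z-\lambda}.
\]
On the imaginary axis, $\Phi(z)=\int_0^\infty\rme^{zy}E(y)\rmd y$ and $|B(z)|=1$. Plancherel's theorem and \eqref{eq:energy} give $\|\Phi B\|\lesssim1$.

On the real axis, all terms of $\Phi(s)$ are positive for $s>\lambda$. Each $s\in[6\lambda,1]$ lies in an interval $[\theta_{j-1},\theta_j]$ with $j\ge2$. This interval contains $s_j$ and has length $w_j$. By \eqref{eq:gap} and \eqref{eq:mass},
\begin{equation}\label{eq:Philow}
\Phi(s)\ge\frac1{w_j}\gtrsim h(s)^2,\qquad6\lambda\le s\le1 .
\end{equation}

The poles of $\Phi B$ in the right half-plane are simple and lie among $s_1,\dots,s_K,\lambda$. By partial fractions, write
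\[
\Phi B=\Phi_1+\Phi_2+\Phi_3,\qquad\Phi_1(z)=\sum_{j\in\cJ}\frac{w_jB'(s_j)}{z-s_j},
\]
where $\Phi_2$ collects the poles in $(0,2\lambda)$ and $\Phi_3$ collects those in the left half-plane. We estimate the three parts separately.

By \eqref{eq:Bup}, the residues of $\Phi_1$ satisfy $|w_jB'(s_j)|\lesssim\sqrt{w_j}$. So Lemma~\ref{lem:cauchy} applies to $\Phi_1$. Also $\|\Phi_1\|\lesssim\sum_j\sqrt{w_j/s_j}\lesssim K\lesssim L^2$.

The function $\Phi_3$ is orthogonal to $\Phi_1+\Phi_2$, so both have norm $\lesssim1$. Hence $|\Phi_3(s)|\lesssim s^{-1/2}$ for $s>0$, and $\|\Phi_2\|\lesssim L^2$.

By \eqref{eq:sums}, $\Phi_2$ has $N\lesssim L$ poles. Expand it in the basis \eqref{eq:TM}. For $s\ge6\lambda$, each basis function is at most $3\sqrt\lambda\,s^{-1}\rme^{6N\lambda/s}$. The Cauchy--Schwarz inequality gives $\sqrt s\,|\Phi_2(s)|\lesssim L^{5/2}\sqrt{\lambda/s}\;\rme^{6N\lambda/s}$. With the substitution $v=\log(s/\lambda)$, we get
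\begin{equation}\label{eq:edge}
\int_{6\lambda}^1\log\big(1+\sqrt s\,|\Phi_2(s)|\big)\frac{\mathrm ds}s\lesssim N+\int_0^\infty\log\big(1+L^{5/2}\rme^{-v/2}\big)\rmd v\lesssim L+\log^2L\lesssim L .
\end{equation}

Now divide $\Phi B$ by $\Phi$, and use \eqref{eq:Philow} and $h(s)\ge s^{-1/2}$. For $s\in[6\lambda,1]$ other than a mass point,
\[
|B(s)|\lesssim\frac1{h(s)}\Big(1+\frac{|\Phi_1(s)|}{h(s)}\Big)\big(1+\sqrt s\,|\Phi_2(s)|\big).
\]
We also have $|B|\le1$ on $(0,\infty)$. Combining \eqref{eq:green}, Lemma~\ref{lem:cauchy}, \eqref{eq:edge} and \eqref{eq:h}, we obtain
\[
\frac{\pi^2}2K\ge\int_{6\lambda}^1\log\frac1{|B(s)|}\frac{\mathrm ds}s\ge\int_{6\lambda}^1\log h(s)\frac{\mathrm ds}s-O(L)=\frac{L^2}4+\frac{L\log L}2-O(L).
\]
This completes the proof of \eqref{eq:goal}.

Taking square roots in \eqref{eq:goal} gives $\pi\sqrt{2K}=L+\log L+O(1)$, and \eqref{eq:LP} turns this into \eqref{eq:count}. At $\sfP=\sfP_k$, \eqref{eq:count} implies $2\log\log\sfP_k=\log k+O(1)$. Hence $\log\sfP_k=\pi\sqrt{2k}-\log k+O(1)$, which is \eqref{eq:thresholds}. Theorem~\ref{thm:main} is proved. \qed

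\section{Conclusion}\label{sec:conclusion}
The optimal amplitude of the noncoherent Rayleigh fading channel was known to have finite support. We have shown that the support gains one point at a time, always from infinity, and we have determined its size up to an error of order $\log\sfP$. Both results start from an exact count of the zeros of the KKT function. A comparison with a dilated optimizer turns this count into monotonicity, and an identity for interlacing determinants turns it into the growth law.

Several questions remain.
\begin{itemize}
\item The constants in \eqref{eq:thresholds} have not been computed, so the result does not give the numerical value of any threshold. Does $k\sfP_k\rme^{-\pi\sqrt{2k}}$ converge?
\item Under a peak constraint alone, both endpoints of the input interval can be mass points, and the count in Lemma~\ref{lem:exact} need not be exact. What is the sharp growth law in that setting?
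\item With several receive antennas, the exponential kernel becomes a gamma kernel. It is still totally positive, but Lemma~\ref{lem:flat} and the decomposition in Lemma~\ref{lem:blaschke} would need new proofs.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:W}}\label{app:W}
Let $\bar s(y)=-F'(y)/F(y)=\bbE[S|Y=y]$. This function is decreasing and takes values in $[s_1,1]$. Differentiating the definition of $W$ gives
\begin{equation}\label{eq:logW}
(\log W)'=\lambda-\alpha\frac{R'}R=(1-\alpha)\lambda+\alpha\Big(\bar s-\frac1y\Big),
\end{equation}
where
\[
\alpha=\alpha(R)=\frac{\int_0^1vR^v\rmd v}{\int_0^1R^v\rmd v}=1-\frac1{\log R}+\frac1{R-1}\in(0,1).
\]
The function $\alpha$ is increasing in $R$, since its derivative with respect to $\log R$ is a variance.

\emph{Small $y$.} By \eqref{eq:logW}, $-1/y\le(\log W)'\le1$ for all $y$. This bounds the contribution of any fixed interval $(0,y_0]$ to both integrals. For $y\le1$ we have $R\le6\rme$, and $\alpha(6\rme)<3/4$. This gives the third bound of the lemma.

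\emph{Intermediate $y$.} Recall that $R=1+\rme^{\lambda y}E$. By \eqref{eq:decay}, there is an absolute constant $y_0\ge1$ such that
\[
R\ge\tfrac12,\qquad|R'/R|\le2\rme^6\big(\lambda|E|+|E'|\big)\lesssim y^{-7/6}\qquad(y_0\le y\le6/\lambda).
\]
This range is nonempty because $\lambda$ is small. On it, $(\log W)'=\lambda+O(y^{-7/6})$, so its contribution to both integrals is bounded.

\emph{Large $y$.} We show that $0\le(\log W)'\le\frac32\lambda$ for $y\ge6/\lambda$. At $y=6/\lambda$,
\[
\bar s=\lambda+\frac1y-\frac{R'}R=\tfrac76\lambda+O(\lambda^{7/6})\le\tfrac32\lambda .
\]
Since $\bar s$ decreases, the upper bound follows from \eqref{eq:logW}. The lower bound is clear if $y\ge1/s_1$, since then $\bar s\ge1/y$. Suppose that $6/\lambda\le y\le1/s_1$. By \eqref{eq:crude}, $w_1\rme^{\lambda y}\le5s_1\le5\lambda$. Since $s_j>\lambda$ for $j\ge2$, we also have $\sum_{j\ge2}w_j\rme^{-(s_j-\lambda)y}\le\rme F(1/\lambda)\le6\rme\lambda$. Thus $R\le22v$, where $v=\lambda y\ge6$. It follows that
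\[
(1-\alpha)\lambda y\ge\frac v{\log(22v)}-\frac v{22v-1}\ge\frac6{\log132}-\frac6{131}>1 .
\]
By \eqref{eq:logW}, $(\log W)'\ge0$.

Finally, fix $\sfP$ and use $W=(\log R)/E$. As $y\downarrow0$, we have $E\to-1$ and $R\sim F(0)y$. As $y\to\infty$, we have $E\sim w_1y\rme^{-s_1y}$ and $\log R=O(y)$. These give the two growth estimates. \qed

\section{Proof of Lemma~\ref{lem:cauchy}}\label{app:cauchy}
Let $I_m=(\rme^{-m-1},\rme^{-m}]$ and $\beta_m=\sqrt{(m+1)\rme^{-m}}$. By the Cauchy--Schwarz inequality, \eqref{eq:block} and \eqref{eq:crude},
\[
\sum_{j\in\cJ:\ s_j\in I_m}|\rho_j|\lesssim\sqrt{(m+1)M(\rme^{-m})}\lesssim\beta_m .
\]
Fix $m$. For $s\in I_m$ we have $h(s)\asymp\rme^m\beta_m$. The terms with $s_j\in I_l$ and $|l-m|\ge4$ contribute at most a constant times
\[
\rme^m\sum_{l>m}\beta_l+\sum_{l<m}\rme^l\beta_l\lesssim\rme^m\beta_m\asymp h(s).
\]
Let $g(s)$ be the sum of the remaining terms. The absolute values of their residues add up to $\lesssim\beta_m$. By \eqref{eq:boole}, the set $\{s\in I_m:|g(s)|>vh(s)\}$ has Lebesgue measure $\lesssim\rme^{-m}/v$. Hence
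\[
\int_{I_m}\log\Big(1+\frac{|g(s)|}{h(s)}\Big)\frac{\mathrm ds}s\lesssim\int_0^\infty\min\Big\{1,\frac1v\Big\}\frac{\mathrm dv}{1+v}\lesssim1 .
\]
Each $I_m$ thus contributes a bounded amount to the integral in the lemma. At most $L+1$ of these intervals cover $[\lambda,1]$. \qed

\begin{thebibliography}{99}\small
\bibitem{ATS} I. C. Abou-Faycal, M. D. Trott, and S. Shamai (Shitz), ``The capacity of discrete-time memoryless Rayleigh-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~4, pp.~1290--1301, 2001.
\bibitem{Richters} J. S. Richters, ``Communication over fading dispersive channels,'' MIT Research Laboratory of Electronics, Tech. Rep. 464, 1967.
\bibitem{Ryhove} S. de la Kethulle de Ryhove, N. Marina, and G. E. {\O}ien, ``On the capacity and mutual information of memoryless noncoherent Rayleigh-fading channels,'' arXiv:cs/0605075, 2006.
\bibitem{HuangMeyn} J. Huang and S. P. Meyn, ``Characterization and computation of optimal distributions for channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, 2005.
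\bibitem{Rezki} Z. Rezki, D. Haccoun, and F. Gagnon, ``Capacity of the discrete-time non-coherent memoryless Rayleigh fading channels at low SNR,'' arXiv:0801.0581, 2008.
\bibitem{LM} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.
\bibitem{DBS} A. Dytso, L. Barletta, and S. Shamai (Shitz), ``Properties of the support of the capacity-achieving distribution of the amplitude-constrained Poisson noise channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~11, 2021.
\bibitem{DYPS} A. Dytso, S. Yagli, H. V. Poor, and S. Shamai (Shitz), ``The capacity achieving distribution for the amplitude constrained additive Gaussian channel: An upper bound on the number of mass points,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~4, 2020.
\bibitem{FavanoICC} A. Favano, L. Barletta, A. Dytso, and G. Kramer, ``Capacity-achieving input of non-coherent Rayleigh fading channels: Bounds on the number of mass points,'' in \emph{Proc. IEEE ICC}, 2024, pp.~4126--4131.
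\bibitem{FavanoJ} A. Favano, L. Barletta, A. Dytso, and G. Kramer, ``Non-coherent Rayleigh fading channels: Properties of the capacity-achieving input,'' \emph{IEEE Trans. Inf. Theory}; conference version in \emph{Proc. IEEE WCNC}, 2024.
\bibitem{BD} L. Barletta and A. Dytso, ``On the evolution of the capacity-achieving input support for the amplitude-constrained AWGN channel,'' arXiv:2609.10039, 2026.
\bibitem{FanG} L. Fan, J. Zou, J. Gao, and J. Wang, ``Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel,'' arXiv:2612.08808, 2026.
\bibitem{Firdaus} I M. T. H. Firdaus, L. Barletta, and A. Dytso, ``An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel,'' arXiv:2612.01667, 2026.
\bibitem{Li} L. Li, ``Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow,'' arXiv:2612.10235, 2026.
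\bibitem{FanP} L. Fan, J. Zou, J. Gao, J. Chen, and J. Wang, ``Capacity, optimal inputs, and support transitions for the peak-constrained discrete-time Poisson channel,'' arXiv:2612.15358, 2026.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}. Springer, 1976.
\bibitem{Karlin} S. Karlin, \emph{Total Positivity}. Stanford University Press, 1968.
\bibitem{IZ} C. Itzykson and J.-B. Zuber, ``The planar approximation. II,'' \emph{J. Math. Phys.}, vol.~21, pp.~411--421, 1980.
\bibitem{BP} A. Borodin and S. P\'ech\'e, ``Airy kernel with two sets of parameters in directed percolation and random matrix theory,'' \emph{J. Stat. Phys.}, vol.~132, pp.~275--290, 2008.
\bibitem{DW} A. B. Dieker and J. Warren, ``On the largest-eigenvalue process for generalized Wishart random matrices,'' \emph{ALEA}, vol.~6, pp.~369--376, 2009.
\bibitem{Newman} D. J. Newman, ``Rational approximation to $|x|$,'' \emph{Michigan Math. J.}, vol.~11, pp.~11--14, 1964.
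\bibitem{Loomis} L. H. Loomis, ``A note on the Hilbert transform,'' \emph{Bull. Amer. Math. Soc.}, vol.~52, pp.~1082--1086, 1946.
\bibitem{GMR} S. R. Garcia, J. Mashreghi, and W. T. Ross, \emph{Introduction to Model Spaces and their Operators}. Cambridge University Press, 2016.
\bibitem{TNW} L. N. Trefethen, Y. Nakatsukasa, and J. A. C. Weideman, ``Exponential node clustering at singularities for rational approximation, quadrature, and PDEs,'' \emph{Numer. Math.}, vol.~147, pp.~227--254, 2021.
\end{thebibliography}

\end{document}
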